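\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lm}{lm}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Rp}{\overline{R}}

\begin{document}

\title{Koszul filtrations and rational Hilbert series:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R$ be a connected graded associative algebra over a field $k$, with
maximal homogeneous ideal $\Rp$. A \emph{rate filtration of degree $d$} in $R$
is a family of right ideals generated in degrees at most $d$, which contains
$0$ and $\Rp$, and in which every nonzero member $I$ has the form $J+xR$, where
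both the smaller ideal $J$ and the colon ideal $\{a \mid xa\in J\}$ are again
members. For $d=1$ it is called a \emph{Koszul filtration}. These notions come
from commutative algebra~\cite{CTV,CNR}, and Piontkovski~\cite{Pi1} carried
them over to noncommutative algebras.

Polishchuk and Positselski~\cite{PP} conjectured that Koszul algebras have
rational Hilbert series. The main theorem of~\cite{Pi1} (Theorem~6.1 there)
confirms this in the presence of a Koszul filtration. More precisely, it says
that if the members of a rate filtration of degree $d$ have only $s<\infty$
different nonzero Hilbert series, then these series and the series of $R$ are
quotients of polynomials of degree at most $ds$. The proof builds an $s\times s$
linear system over $\mathbb{Z}[z]$, inverts it while tracking the degrees of
minors, and then solves for the series of $R$. For Koszul filtrations, which may
be infinite, the hypothesis $s<\infty$ is supplied by the finiteness theorem
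of~\cite{PP} on Koszul modules.

Piontkovski later showed that $s$ is finite for every $d$
\cite[Proposition~4.4, Theorem~4.5]{Pi2}. The simplest earlier proof that we
know is the one in~\cite{Pi3}. It bounds the degrees of the homology of the
ideals, and extends to modules Anick's theorem~\cite{An} that Hilbert series
with bounded presentations form no infinite lexicographically ascending chain.
This is applied to a module and to its syzygy module, to exclude chains in both
directions. Rationality then follows from the same linear system.

Here we prove the theorem in this strongest form, with the bound $ds$ and
without a finiteness hypothesis (Theorem~\ref{main}). The proof uses only
Hilbert's basis theorem and the identity~(\ref{id}) below, which is read off from
the definition. We use the identity twice.

First, it says that the sum of two matrix ranks is constant, so that neither
rank can jump. This gives $s<\infty$ with no homology, no presentation of $R$,
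and no ordering of power series. Semicontinuity of rank is also the tool
of~\cite{An,Pi3}, and the idea that exactness keeps ranks from jumping underlies
the Koszul deformation principle~\cite{Dr,PP}. The saving comes from applying
this idea directly to~(\ref{id}).

Second, we choose the denominator in advance. Counting equations gives a
polynomial that kills $d$ consecutive coefficients of all the series at once,
as in classical Hermite--Pad\'e approximation. The identity then shows that it
kills all later coefficients. This one paragraph replaces the linear system, and
is a complete proof of the theorem as stated in~\cite{Pi1}.

\medskip

We also give a short proof of \cite[Theorem~1.1]{Pi1}, which states that a PBW
algebra has a flag of ideals with linear resolutions and was obtained there from
Anick's resolution. We show that this flag lies in an explicit finite Koszul
filtration (Theorem~\ref{pbw}). This answers \cite[Question~7.2]{Pi1}, and we
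know of no earlier answer.

Section~\ref{s1} contains the definitions and the identity. The main theorem is
proved in Sections~\ref{s2} and~\ref{s3}. Section~\ref{s4}, which the main
theorem does not use, treats PBW algebras. We close with a question in
Section~\ref{s5}.

\section{Rate filtrations}\label{s1}

Throughout, $k$ is an arbitrary field and $R=\bigoplus_{n\ge0}R_n$ is a graded
algebra with $R_0=k$ and $\dim R_n<\infty$. By an \emph{ideal} we mean a graded
right ideal contained in $\Rp=\bigoplus_{n\ge1}R_n$. The Hilbert series of a
graded space $V$ is $V(z)=\sum_n(\dim V_n)z^n$, and $[z^n]f$ is the coefficient
of $z^n$ in a series $f$.

\begin{definition}\label{def}
Let $d\ge1$. A set $\F$ of ideals, each generated in degrees at most $d$, is a
rate filtration of degree $d$ if

1) $0\in\F$ and $\Rp\in\F$;

2) for each nonzero $I\in\F$ one can find $J\in\F$, $J\ne I$, and a homogeneous
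$x\in I$ such that $I=J+xR$ and $N=\{a\in R\mid xa\in J\}$ belongs to $\F$.

A Koszul filtration is a rate filtration of degree $1$.
\end{definition}

The definition in~\cite{Pi1} also requires that $R$ be generated by $R_1$ and
that the top degree of a generator of $J$ be at most that of $I$. We need
neither condition. Nothing is lost by excluding the unit ideal, since it can
occur neither as $J$ nor as $N$.

Put $\ell(I)=\dim I_{\le d}$. Let $I,J,x,N$ be as in the definition and let
$c=\deg x$. Since $I$ is generated by $I_{\le d}$ and $J\subsetneq I$, the two
ideals differ in some degree at most $d$. Hence
$$
\ell(J)<\ell(I),\qquad 1\le c\le d .
$$
Left multiplication by $x$ induces an isomorphism $(R/N)(-c)\simeq I/J$, and
therefore
\begin{equation}\label{id}
I(z)+z^cN(z)=J(z)+z^cR(z).
\end{equation}

\section{Finiteness of the set of Hilbert series}\label{s2}

\begin{lemma}\label{ranks}
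Fix positive integers $c,d$ and a series $h=\sum h_nz^n$. As $(I,N)$ runs over
the pairs of ideals generated in degrees at most $d$ with $I(z)+z^cN(z)=h$,
only finitely many series $I(z)$ occur.
\end{lemma}

\begin{proof}
Every ideal generated in degrees at most $d$ is generated by the image of some
$\varphi$ in the finite-dimensional space $E=\bigoplus_{i=1}^d\End_k(R_i)$. The
dimension $\rho_n(\varphi)$ of its component of degree $n$ is the rank of the map
$$
\textstyle\bigoplus_{i=1}^d R_i\otimes R_{n-i}\to R_n,\qquad
a\otimes b\mapsto\varphi(a)b .
$$
The matrix of this map is linear in $\varphi$, so each condition
$\rho_n(\varphi)\le t$ is Zariski closed. Give the set
$$
Y=\{(\varphi,\psi)\in E\times E\mid
\rho_n(\varphi)+\rho_{n-c}(\psi)=h_n\ \text{ for all } n\}
$$
the topology induced by the Zariski topology of $E\times E$. By Hilbert's basis
theorem $E\times E$ is a Noetherian space. So is its subspace $Y$, which
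therefore has finitely many irreducible components.

On $Y$ we have
$$
\rho_n(\varphi)=t\quad\Longleftrightarrow\quad
\rho_n(\varphi)\le t\ \text{ and }\ \rho_{n-c}(\psi)\le h_n-t .
$$
Thus, for each $n$, the values $t=0,\dots,\dim R_n$ divide $Y$ into finitely
many disjoint closed sets, and an irreducible component lies in one of them.
So all the $\rho_n(\varphi)$ are constant on each component, and each component
contributes one series.
\end{proof}

\begin{prop}\label{finite}
The members of a rate filtration of degree $d$ have finitely many different
Hilbert series.
\end{prop}

\begin{proof}
We show by induction on $l$ that this holds for the members with
$\ell(I)\le l$; the case $l=\dim R_{\le d}$ is the proposition. For $l=0$ the
only member is $0$. If $0<\ell(I)\le l$, then $\ell(J)\le l-1$ and $1\le c\le d$.
So there are finitely many possibilities for $c$ and for the right side
of~(\ref{id}). Apply Lemma~\ref{ranks} to each of them.
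\end{proof}

\section{Rationality of Hilbert series}\label{s3}

\begin{theorem}\label{main}
Let $\F$ be a rate filtration of degree $d$ in $R$. Then the number $s$ of
different nonzero series $I(z)$, $I\in\F$, is finite. There is a nonzero
$q\in\mathbb{Z}[z]$ of degree at most $ds$ such that $qR(z)$ and all the
products $qI(z)$, $I\in\F$, are polynomials of degree at most $ds$.

Thus $R(z)$ and all the $I(z)$ are rational functions whose numerators and
denominators have degree at most $ds$.
\end{theorem}

\begin{proof}
By Proposition~\ref{finite}, $s$ is finite. Put $e=ds$ and let $q$ be an unknown
polynomial of degree at most $e$. The conditions
\begin{equation}\label{pade}
[z^n]\,qI(z)=0\qquad(I\in\F)
\end{equation}
for $n=e+1,\dots,e+d$ amount to $ds=e$ homogeneous linear equations, with
integer coefficients, in the $e+1$ coefficients of $q$. Fix a nonzero integer
solution.

We claim that (\ref{pade}) holds for all $n>e$. If not, take a counterexample
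with the least $n$ and, for this $n$, the least $\ell(I)$. Then $I\ne0$ and
$n>e+d$. Since $R(z)=1+\Rp(z)$, the identity~(\ref{id}) gives
$$
qI(z)=qJ(z)+z^c\bigl(q+q\Rp(z)-qN(z)\bigr).
$$
Here $[z^n]\,qJ(z)=0$ because $\ell(J)<\ell(I)$. As $e<n-c<n$, the coefficient
of $z^{n-c}$ vanishes in $q$ by its degree, and in $q\Rp(z)$ and $qN(z)$ by the
minimality of $n$. Hence $[z^n]\,qI(z)=0$, a contradiction.

So every $qI(z)$ is a polynomial of degree at most $e$, and then so is
$qR(z)=q+q\Rp(z)$.
\end{proof}

For completeness we derive the consequence for Poincar\'e series
\cite[Corollary~6.2]{Pi1}. Write $P_M(z)=\sum_i\dim\Tor_i^R(M,k)\,z^i$; the
Poincar\'e series of the algebra is $P_k$. The induction in the proof is the
usual one, from \cite[Proposition~1.2]{CTV}.

\begin{corollary}\label{koszul}
If $\F$ is a Koszul filtration in $R$, then every $I\in\F$ has a linear free
resolution, and $R(z)$, $I(z)$, $P_k(z)$, $P_I(z)$ are rational functions.
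\end{corollary}

\begin{proof}
We show that $\Tor_i^R(R/I,k)$ is concentrated in degree $i$, by induction on
$i$ and then on $\ell(I)$. This is clear if $i=0$ or $I=0$. Otherwise the exact
sequence $0\to(R/N)(-1)\to R/J\to R/I\to0$ yields an exact sequence
$$
\Tor_i^R(R/J,k)_j\to\Tor_i^R(R/I,k)_j\to\Tor_{i-1}^R(R/N,k)_{j-1},
$$
whose outer terms vanish for $j\ne i$. So the minimal resolution of $R/I$ is
linear, and hence so is that of $I$. Taking Euler characteristics of the
resolutions of $k=R/\Rp$ and of $I$, we get
$$
P_k(-z)R(z)=1,\qquad zP_I(-z)R(z)=I(z).
$$
Now apply Theorem~\ref{main}.
\end{proof}

\section{PBW algebras}\label{s4}

Let $R$ be minimally generated by linear forms $x_1<\dots<x_g$. Words of equal
length in these letters are compared lexicographically from the left. A word is
\emph{normal} if it is not equal in $R$ to a linear combination of smaller words.
The normal words form a basis of $R$, every word is a combination of normal
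words not exceeding it, and subwords of normal words are normal. The algebra is
\emph{PBW}~\cite{Pr} if, conversely, a word is normal whenever all its subwords
of length two are normal. Equivalently, the relations of $R$ have a quadratic
Gr\"obner basis for the degree-lexicographical order. Let $r=g^2-\dim R_2$ be the
number of non-normal words of length two.

For a nonzero homogeneous $a\in R$, let $\lm a$ be the largest normal word
occurring in $a$. Put
$$
L_0=0,\qquad L_t=x_1R+\dots+x_tR,\qquad N_t=\{a\in R\mid x_ta\in L_{t-1}\}
\qquad(1\le t\le g).
$$
Since rewriting in normal words never increases a word, we have:

(a) $\lm(ab)=(\lm a)(\lm b)$ whenever the word on the right is normal;

(b) $a\in L_t$ if and only if $\lm a$ begins with one of $x_1,\dots,x_t$.

\begin{theorem}\label{pbw}
If $R$ is PBW, then the ideals $L_j$ and $N_t\cap L_j$
$(0\le j\le g,\ 1\le t\le g)$ form a Koszul filtration with at most $g+r+1$
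members. In particular, every $L_j$ has a linear free resolution.
\end{theorem}

\begin{proof}
For a set $S$ of letters, say that an ideal $I$ has \emph{type} $S$ if the
leading words of its nonzero homogeneous elements are exactly the normal words
whose first letter is in $S$. Such an ideal contains, for each $x\in S$, a linear
form $y_x=x+(\text{a combination of smaller letters})$. These forms generate
$I$: by~(a), each normal word $xu$ with $x\in S$ is the leading word of $y_xu$,
so every homogeneous element of $I$ reduces to zero by subtracting multiples of
such products.

By~(b), $L_j$ has type $\{x_1,\dots,x_j\}$, and intersecting an ideal of type
$S$ with $L_j$ gives an ideal of type $S\cap\{x_1,\dots,x_j\}$. We claim that
$N_t$ has type
$$
S_t=\{x\mid \text{the word } x_tx \text{ is not normal}\}.
$$
Let $u$ be a normal word. By the PBW property, $x_tu$ fails to be normal exactly
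when $u$ begins with a letter of $S_t$. If $x_tu$ is normal and $\lm a=u$, then
$\lm(x_ta)=x_tu$ by~(a), so $a\notin N_t$ by~(b). If $x_tu$ is not normal, it is
a combination of smaller normal words. Each of these either lies in $L_{t-1}$ or
has the form $x_tv$ with $v<u$ normal. So $N_t$ contains an element
$u-\sum_{v<u}\alpha_vv$, whose leading word is $u$. This proves the claim.

Hence all the listed ideals have a type, and so are generated by linear forms.
They include $L_0=0$ and $L_g=\Rp$. Let $I\ne0$ be one of them, let $x_t$ be the
largest letter of its type, and put $y=y_{x_t}$. The ideal $J=I\cap L_{t-1}$ is
in the list, and it contains all the chosen generators of $I$ except $y$. Thus
$J\ne I$ and $I=J+yR$. Since $y\in I$ and $y-x_t\in L_{t-1}$,
$$
ya\in J\iff ya\in L_{t-1}\iff x_ta\in L_{t-1}.
$$
So the colon ideal is $N_t=N_t\cap L_g$, which is in the list.

Nested ideals of the same type are equal, so for each $t$ there are at most
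$|S_t|$ nonzero ideals $N_t\cap L_j$, and $\sum_t|S_t|=r$. The last assertion
follows from Corollary~\ref{koszul}.
\end{proof}

The computation of $N_t$ extends the one made for initially Koszul algebras in
\cite[Theorem~4.1]{Pi1}, where $S_t$ is an initial segment of the alphabet. Its
commutative counterparts are \cite[Theorem~1.1]{EHH} and the results on $G$-sets
in \cite[Section~3]{BNTW}. The theorem itself has no such counterpart: an algebra
with a quadratic Gr\"obner basis of \emph{commutative} relations need not have a
Koszul filtration~\cite{BNTW}.

\section{An open question}\label{s5}

The proof of Theorem~\ref{main} remains valid with $s$ replaced by the dimension
of the $\mathbb{Q}$-span of the series $I(z)$, because the
conditions~(\ref{pade}) are linear in $I(z)$. Lemma~\ref{ranks} gives no explicit
bound for this dimension. For the filtration of Theorem~\ref{pbw} it is at most
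$g+r\le g+g^2$.

\begin{quest}
For an arbitrary Koszul filtration, is the dimension of this span bounded by a
polynomial in the number of generators of the algebra?
\end{quest}

\begin{thebibliography}{BNTW}

\bibitem[An]{An} D.~Anick, \emph{Generic algebras and CW complexes}, in:
Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113},
Princeton Univ. Press, 1987.

\bibitem[BNTW]{BNTW} E.~Berghofer, L.~Nicklasson, P.~Thompson, and
T.~Westerb\"ack, \emph{Constructing Koszul filtrations: existence and
non-existence for G-quadratic algebras}, arXiv:2602.06490 (2026).

\bibitem[CNR]{CNR} A.~Conca, E.~De~Negri, and M.~E.~Rossi, \emph{On the rate of
points in projective spaces}, Israel J. Math. \textbf{124} (2001), 253--265.

\bibitem[CTV]{CTV} A.~Conca, N.~V.~Trung, and G.~Valla, \emph{Koszul property for
points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

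\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{On quadratic commutation relations in the
quasiclassical case}, Selecta Math. Soviet. \textbf{11} (1992), 317--326.

\bibitem[EHH]{EHH} V.~Ene, J.~Herzog, and T.~Hibi, \emph{Linear flags and Koszul
filtrations}, Kyoto J. Math. \textbf{55} (2015), 517--530.

\bibitem[Pi1]{Pi1} D.~Piontkovski, \emph{Noncommutative Koszul filtrations},
arXiv:math/0301233 (2003). Our numbering refers to this text. See also
\emph{Koszul algebras and their ideals}, Funct. Anal. Appl. \textbf{39} (2005).

\bibitem[Pi2]{Pi2} D.~Piontkovski, \emph{Linear equations over noncommutative
graded rings}, J. Algebra \textbf{294} (2005), 346--372; arXiv:math/0404419.

\bibitem[Pi3]{Pi3} D.~Piontkovski, \emph{Sets of Hilbert series and their
applications}, J. Math. Sci. \textbf{139} (2006), 6753--6761;
arXiv:math/0502149.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras},
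University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem[Pr]{Pr} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\end{thebibliography}
\end{document}
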